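\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype,amsmath,amssymb,amsthm,times,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\ISA}{\mathrm{ISA}}
\newcommand{\BWT}{\mathrm{BWT}}
\newcommand{\PLCP}{\mathrm{PLCP}}
\newcommand{\SPLCP}{\mathrm{PLCP_{succ}}}
\newcommand{\PSV}{\mathrm{PSV}}
\newcommand{\NSV}{\mathrm{NSV}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\polylog}{\mathrm{polylog}}
\setlist{itemsep=0ex, parsep=1pt, topsep=2pt}

\title{Simple Construction of BWT, PLCP, and LZ77\\ for Highly Repetitive Texts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kempa (SODA 2019) proved that the Burrows--Wheeler transform (BWT),
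  the permuted longest-common-prefix (PLCP) array, and the LZ77 parsing
  of a packed text of length $n$ over an alphabet of size $\sigma$ can
  be computed in $\bigO(n/\log_\sigma n+r\,\polylog\,n)$ time and space,
  where $r$ counts the runs in the BWT. We give a short proof of this
  theorem. We view the suffix array as the merge of
  $\bigO(\log_\sigma n)$ sorted lists, obtained from a single sparse
  suffix array by cutting it into few slices, permuting them, and
  subtracting a constant. Binary searches in these lists produce all
  three outputs. The algorithm is deterministic and needs
  $\bigO(n/\log_\sigma n+r\log^4 n)$ time and space, which lowers each
  of the original exponents. Apart from elementary sorting and
  searching, it relies only on linear-time suffix array construction.
\end{abstract}

\section{Introduction}

A compressed text index answers pattern matching queries on a text $T$
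in space close to that of its compressed form. Most such indexes are
assembled from three objects: the Burrows--Wheeler transform
(BWT)~\cite{BW94,FM05}, the permuted longest-common-prefix (PLCP)
array~\cite{Sada02,KMP09}, and the LZ77 parsing~\cite{LZ77}. On
repetitive data, the number $r$ of equal-symbol runs in the BWT and the
number $z$ of LZ77 phrases are far below the text length $n$, and so is
the size of the index~\cite{GNP20}.

A text over an alphabet of size $\sigma$ fits in
$\bigO(n/\log_\sigma n)$ machine words, so even a linear-time
construction~\cite{Bel14,MNN17} can be a logarithmic factor slower than
reading the input. Kempa~\cite{Kempa19} closed this gap for repetitive
texts by computing all three objects in
$\bigO(n/\log_\sigma n+r\,\polylog\,n)$ time and space. His BWT
algorithm runs $\log\log_\sigma n$ rounds of inducing and merging
run-length compressed transforms, using backward search on many symbols
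at once. The PLCP algorithm adds suffix array sampling and the
$\bigO(n\log n)$ bound on the sum of irreducible LCP values. The LZ77
algorithm adds shortcuts for the iterated LF-mapping and a structure for
nearest smaller values built on them.

Later work is based on string synchronizing sets~\cite{KK19}, which
sample the text in a locally consistent way and require a separate
treatment of periodic regions. They yield
$\bigO(n\log\sigma/\sqrt{\log n})$-time constructions of the
BWT~\cite{KK19} and of LZ77~\cite{KK24} for all texts. Together with
dynamic orthogonal range searching, they give Ellert's LZ77
algorithm~\cite{Ellert23} (see also~\cite{EN26}), which takes
$\bigO(n/\log_\sigma n+z\log^{3+\epsilon}z)$ time and
$\bigO(n/\log_\sigma n)$ space. The parsing can then be turned into the
BWT or a suffix array index in $\bigO(z\,\polylog\,n)$
time~\cite{KK20,KK23}. This is a second route to bounds like Kempa's,
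through considerably more machinery.

\paragraph*{Our Contribution}

We prove Kempa's theorem with one static data structure, made of arrays
and range-minimum trees. The resulting algorithms
(Theorems~\ref{thm:bwt}, \ref{thm:plcp}, and~\ref{thm:lz}) are
deterministic, work for all $\sigma\le n$, and do not need to know $r$.
The table gives the terms added to $n/\log_\sigma n$ in the respective
$\bigO(\cdot)$ bounds. Ours are optimal when $n/r=\Omega(\log^5 n)$.

\begin{center}
\begin{tabular}{l|cc|c}
  & Time in~\cite{Kempa19} & Space in~\cite{Kempa19} & Time and space here\\
  \hline
  BWT  & $r\log^7 n$     & $r\log^5 n$    & $r\log^4 n$\\
  PLCP & $r\log^{11} n$  & $r\log^{10} n$ & $r\log^4 n$\\
  LZ77 & $(r+z)\log^9 n$ & $r\log^8 n$    & $r\log^4 n$
\end{tabular}
\end{center}

The idea is as follows. Let $\tau\approx\log_\sigma n$, and sort the
suffixes that start at multiples of $\tau$. Along this sorted list, the
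$\tau$ symbols preceding a suffix change fewer than $r\tau$ times, which
cuts the list into at most $r\tau$ slices. Extending all the suffixes by
$c<\tau$ symbols to the left only permutes the slices. We thus get the
sorted list of every residue class modulo $\tau$ at a cost proportional,
up to a logarithm, to the number of slices. These lists never have to be
merged. A binary search in each of them finds the next BWT run, the
lexicographic predecessor of a suffix, or the source of an LZ77 phrase,
and only $\bigO(r\log n)$ such queries are needed.

Several ingredients are borrowed. The bound on the number of slices is
Kempa's bound on $\tau$-runs~\cite{Kempa19}, which builds
on~\cite{KKP12}; producing the BWT one run at a time is also from his
paper. Comparing suffixes through a difference cover is due to Burkhardt
and K\"arkk\"ainen~\cite{BK03}, and such covers were applied to packed
texts in~\cite{MNN20}. Closest to our Section~\ref{sec:compare} are
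Tanimura et al.~\cite{TNBIT17}, who combine a difference cover with the
scarcity of distinct short substrings, in $\bigO(n\log\sigma)$
construction time; we give a packed variant of their idea. Searching
evenly spaced suffixes once per offset goes back to~\cite{KU96}, and
ordering one residue class from another by a stable sort is a step
of~\cite{KSB06}. Sections~\ref{sec:plcp} and~\ref{sec:lz} run the
classical algorithms of~\cite{Kasai01,KMP09} and~\cite{CI08,KKP16} on top
of our queries. The new part is the representation by permuted slices
(Section~\ref{sec:lists}) and the observation that it suffices for all
three problems. The facts about strings that we borrow are all proved
below.

\section{Preliminaries}

We work on a word RAM with $\Theta(\log n)$-bit words and count space in
words. The text $T[1..n]$ ends with the sentinel $T[n]=\$=0$, and its
other symbols lie in $[1..\sigma]$, where $2\le\sigma\le n$. We
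\emph{pad} the text by setting $T[i]=\$$ for all integers
$i\notin[1..n]$. The \emph{$\ell$-context} of position $i$ is the string
$T[i-\ell..i-1]$.

We identify a position $i\in[1..n]$ with the suffix $T[i..n]$. Thus
$i\prec j$ means that suffix $i$ is lexicographically smaller than
suffix $j$, whereas $i<j$ compares integers. The length of the longest
common prefix of two suffixes is $\lcp(i,j)$. As the sentinel occurs
once in $T[1..n]$, distinct suffixes have a mismatch before either runs
out: $\lcp(i,j)\le n-\max(i,j)$. A suffix that lies between two others
in the order $\prec$ begins with their common prefix.

The \emph{suffix array} $\SA$ lists $[1..n]$ in the order $\prec$, so
$\SA[1]=n$, and $\ISA$ is the inverse permutation. We set
$\BWT[k]=T[\SA[k]-1]$ and let $r$ be the number of maximal runs of equal
symbols in $\BWT$. If a run starts at index $k$, the position $\SA[k]$
is its \emph{head}. For $i\ne n$, let $\Phi[i]$ be the entry before $i$
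in $\SA$ and let $\PLCP[i]=\lcp(i,\Phi[i])$; also $\PLCP[n]=0$. The
values of $\PLCP$ at the $r$ heads are called \emph{irreducible}. The
bitvector $\SPLCP[1..2n]$ has its ones at the indices $2i+\PLCP[i]$ for
$i\in[1..n]$.

The text is \emph{packed}: it uses $\Theta(\log\sigma)$ bits per symbol,
with earlier symbols in more significant bits. (Other packed layouts
convert to this one by table lookup in $\bigO(n/\log_\sigma n)$ time.)
Throughout,
\[
  \tau=\lceil\log_\sigma n\rceil=\bigO(\log n).
\]
A \emph{block} of at most $\tau$ symbols has $\bigO(\log n)$ bits, so
blocks are extracted and compared in constant time. We use three
standard tools.
\begin{itemize}
\item \emph{Scanning.} If suffixes $i\neq j$ are known to share $h$
  symbols, we find $\ell=\lcp(i,j)$ in $\bigO(\tau+(\ell-h)/\tau)$ time
  by comparing blocks, and then the symbols of the first unequal pair of
  blocks.
\item \emph{Naming.} Given $m$ packed strings of a common length at most
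  $2\tau^2$, we can label each with its lexicographic rank among the
  distinct ones, called its \emph{name}. Radix sort with $\bigO(\tau)$
  digits of $\lceil\frac12\log n\rceil$ bits does this in
  $\bigO(\tau(m+\sqrt n))=\bigO(m\tau+n/\tau)$ time and space.
\item \emph{Suffix sorting}~\cite{KSB06}. The suffix array of a string of
  length $m$ over $[1..K]$ can be built deterministically in
  $\bigO(m+K)$ time and space.
\end{itemize}

Repetitiveness is exploited through the following lemma.

\begin{lemma}\label{lm:contexts}
  Let $\ell\ge1$.
  \begin{enumerate}[label=(\alph*)]
  \item If any subset of $[1..n]$ is listed in the order $\prec$, the
    $\ell$-context changes at most $(r-1)\ell$ times along the list.
  \item The padded text has at most $r\ell$ distinct substrings of
    length $\ell$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Deleting entries cannot increase the number of changes, so we may
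  assume that the list is $\SA$. Let $i'\prec i$ be adjacent entries
  with different $\ell$-contexts, and take the least $t\in[0..\ell-1]$
  with $T[i'-t-1]\ne T[i-t-1]$. Since $T[0]$ differs from all symbols of
  $T[1..n-1]$, we have $t<\min(i',i)$. The suffixes $i'-t$ and $i-t$
  begin with the same $t$ symbols, none of them $\$$, so
  $i'-t\prec i-t$. A suffix $x$ strictly between them would also begin
  with these symbols, giving $i'\prec x+t\prec i$, which is impossible.
  Hence $i'-t$ and $i-t$ are adjacent in $\SA$ and are preceded by
  different symbols. So $i-t$ is one of the $r-1$ heads other than $n$,
  which leaves at most $(r-1)\ell$ possibilities for $i$.

  (b) All positions $i\le1$ and $i\ge n+\ell$ have the same
  $\ell$-context $\$^\ell$. By (a), the positions in $[1..n]$ have at
  most $(r-1)\ell+1$ distinct $\ell$-contexts, and those in
  $[n+1..n+\ell-1]$ add at most $\ell-1$.
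\end{proof}

\section{Augmenting the Packed Text}

We first show how to compare two suffixes, then build the sorted lists,
and finally combine the two to answer queries about $\SA$.

\subsection{Suffix Comparison Support}\label{sec:compare}

\begin{lemma}\label{lm:compare}
  In $\bigO(n/\tau+r\tau^4)$ time and space we can compute the array $A$
  of all multiples of $\tau$ in $[1..n]$ sorted by $\prec$, together
  with a structure that compares any two suffixes in $\bigO(\tau)$ time.
\end{lemma}

\begin{proof}
  Let $q=\tau^2$, and let $D$ consist of the $2\tau-1$ integers in
  $[0..q-1]$ that are smaller than $\tau$ or divisible by $\tau$. Call
  $i\in[1..n]$ \emph{sampled} if $i\bmod q\in D$. There are
  $\bigO(n/\tau)$ sampled positions, including all multiples of $\tau$.
  We will sort them by $\prec$.

  First we name the strings $T[i..i+q-1]$ for sampled $i$, without
  reading each of them. Name the \emph{windows} $T[kq..kq+2q-1]$ for
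  $k\in[0..\lfloor n/q\rfloor]$, in $\bigO(n/\tau)$ time. By
  Lemma~\ref{lm:contexts}(b), at most $2rq$ windows are distinct. From
  one copy of each, extract the length-$q$ substrings at the offsets
  $d\in D$, and name all these substrings together. There are
  $\bigO(\min(r\tau^3,n/\tau))$ of them, so this takes
  $\bigO(n/\tau+r\tau^4)$ time, and the names are integers of size
  $\bigO(n/\tau)$. A sampled position $i=kq+d$ now looks up the name of
  $T[i..i+q-1]$ in constant time, using $d$ and the name of window $k$.

  For each $d\in D$, write down from left to right the names of the
  positions in $[1..n]$ congruent to $d$ modulo $q$. Concatenate these
  sequences into a string $X$. Consider sampled positions $i\ne j$ and
  let $u=\lfloor\lcp(i,j)/q\rfloor$. Both $i+uq$ and $j+uq$ are at most
  $n$, so the suffixes of $X$ corresponding to $i$ and $j$ begin with
  the names of $i,i+q,\dots,i+uq$ and of $j,j+q,\dots,j+uq$. These agree
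  except for the last pair, which is ordered as the suffixes $i$ and $j$
  are. Suffix sorting $X$ therefore sorts the sampled positions, in
  $\bigO(n/\tau)$ time. We store their ranks, indexed as in $X$, and
  obtain $A$ by a scan.

  To compare suffixes $i\ne j$, compute
  \[
    s_0=(-i)\bmod q,\qquad s=s_0+\bigl((-j-s_0)\bmod\tau\bigr).
  \]
  Then $(i+s)\bmod q<\tau$, the number $j+s$ is divisible by $\tau$, and
  $s<2q$. Compare $T[i..i+s-1]$ with $T[j..j+s-1]$ block by block, in
  $\bigO(\tau)$ time. A mismatch decides the order. If there is none,
  then $s\le\lcp(i,j)$, so $i+s$ and $j+s$ are at most $n$. Both are
  then sampled, and their ranks decide the order.
\end{proof}

\subsection{Sorted List Support}\label{sec:lists}

\begin{lemma}\label{lm:lists}
  Given $A$, in $\bigO(n/\tau+r\tau^2\log n)$ time and space we can
  partition $[1..n]$ into fewer than $2\tau$ implicitly stored lists,
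  each sorted by $\prec$, so that every list $L$ supports the following
  in $\bigO(\log n)$ time:
  \begin{enumerate}[label=(\roman*)]
  \item given $k$, return $L[k]$;
  \item given $a\le b$, return the smallest integer $\min L[a..b]$;
  \item given $k$, find the least $k'>k$ with $T[L[k']-1]\ne T[L[k]-1]$,
    if there is one.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $c\in[0..\tau-1]$, let $L_c$ list the positions $p-c$ with
  $p\in A$ in the order $\prec$. These lists partition
  $[1..\tau\lfloor n/\tau\rfloor]$. Each of the fewer than $\tau$
  remaining positions forms a one-element list, for which the operations
  are trivial.

  Scan $A$ and cut it into \emph{slices}, the maximal intervals of
  entries with equal $\tau$-contexts. By Lemma~\ref{lm:contexts}(a)
  there are at most $r\tau$ slices. Suffix $p-c$ is the $c$-context of
  $p$ followed by suffix $p$. Hence $L_c$ results from stably sorting
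  $A$ by $c$-contexts and subtracting $c$ from all entries. As the
  $c$-context is constant on each slice, \emph{$L_c$ is the
  concatenation of the slices, stably sorted by their $c$-contexts and
  decreased by $c$}. Since $c+1\le\tau$, the symbol $T[p-c-1]$ is also
  constant on each slice; call it the \emph{symbol} of the slice in
  $L_c$.

  Build a range-minimum tree over $A$, that is, a balanced binary tree
  with the minimum of each subtree stored at its root. This takes
  $\bigO(n/\tau)$ time. For each $c$, merge sort the slices, represented
  by their endpoints in $A$. For the resulting order, store the prefix
  sums of the slice lengths, a range-minimum tree over the slice minima,
  and a pointer from each slice to the next one with a different symbol.
  This takes $\bigO(r\tau\log n)$ time per list.

  A binary search in the prefix sums locates the slice containing a
  given index of $L_c$. For (i), we read the corresponding entry of $A$
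  and subtract $c$. For (ii), the range consists of at most two partial
  slices, handled by the tree over $A$, and a range of whole slices,
  handled by the tree of $L_c$. For (iii), we follow the pointer and
  return the first index of the slice it leads to.
\end{proof}

\subsection{Rank and Neighbor Support}

Besides $\Phi[i]$, we need three other neighbors of a position $i$. Each
is undefined if no position qualifies.
\begin{itemize}
\item $\nxt(i)$ is the first $j$ after $i$ in $\SA$ with
  $T[j-1]\ne T[i-1]$.
\item $\NSV(i)$ is the first $j$ after $i$ in $\SA$ with $j<i$.
\item $\PSV(i)$ is the last $j$ before $i$ in $\SA$ with $j<i$.
\end{itemize}

\begin{theorem}\label{thm:queries}
  After preprocessing the packed text in $\bigO(n/\tau+r\log^4 n)$ time
  and space, we can compute $\ISA[i]$, $\Phi[i]$, $\nxt(i)$, $\NSV(i)$,
  and $\PSV(i)$ for any $i\in[1..n]$ in $\bigO(\log^3 n)$ time.
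\end{theorem}

\begin{proof}
  Apply Lemmas~\ref{lm:compare} and~\ref{lm:lists}. In each list $L$,
  find by binary search the number $k$ of entries $j\preceq i$. The sum
  of these numbers is $\ISA[i]$. For each of the four neighbors, we find
  the qualifying entry of $L$ nearest to $i$, if it exists.
  \begin{itemize}
  \item For $\Phi$, it is $L[k]$, or $L[k-1]$ if $L[k]=i$.
  \item For $\nxt$, it is $L[k+1]$ if $T[L[k+1]-1]\ne T[i-1]$. Otherwise
    we apply operation (iii) at index $k+1$.
  \item For $\NSV$, it is $L[b]$ for the least $b>k$ with
    $\min L[k+1..b]<i$, found by binary search.
  \item For $\PSV$, it is $L[a]$ for the greatest $a\le k$ with
    $\min L[a..k]<i$, found in the same way.
  \end{itemize}
  As the lists partition $[1..n]$, the answer is the $\prec$-smallest
  candidate for $\nxt$ and $\NSV$, and the $\prec$-largest one for
  $\Phi$ and $\PSV$. Each of the $\bigO(\tau)$ lists accounts for
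  $\bigO(\log n)$ list operations and suffix comparisons, and each of
  those takes $\bigO(\log n)$ time.
\end{proof}

\section{Construction of BWT}\label{sec:bwt}

The first run has head $n$. If $i$ is a head, then its run has symbol
$T[i-1]$ and starts at index $\ISA[i]$, and the following run has head
$\nxt(i)$. Iterating $\nxt$ from $n$ until it is undefined therefore
lists all heads and the run-length encoding of $\BWT$, using $\bigO(r)$
queries to Theorem~\ref{thm:queries}. To obtain the packed string, we
prepare for each run a block of $\tau$ copies of its symbol and write
the run block by block, in $\bigO(n/\tau+r\tau)$ total time. This proves
the following.

\begin{theorem}\label{thm:bwt}
  The BWT of a packed text $T[1..n]$ over an alphabet of size
  $\sigma\le n$ can be computed, in both run-length and packed form, in
  $\bigO(n/\log_\sigma n+r\log^4 n)$ time and space.
\end{theorem}

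\section{Construction of PLCP}\label{sec:plcp}

Let $e(j)=j+\PLCP[j]$, and note that $e(j)\le n$. Position $1$ is a
head, since no other suffix is preceded by $\$$. The next lemma shows
that the irreducible values determine all the others.

\begin{lemma}[\cite{Kasai01,KMP09}]\label{lm:plcp}
  For $j\in[2..n]$ we have $e(j)\ge e(j-1)$, with equality if $j$ is not
  a head.
\end{lemma}

\begin{proof}
  Let $h=\PLCP[j-1]$. If $h=0$, the inequality is clear. Otherwise
  $\Phi[j-1]+1\prec j$, and these two suffixes share $h-1$ symbols. Then
  so do $\Phi[j]$ and $j$, which gives $\PLCP[j]\ge h-1$, as required.
  If $j$ is not a head, then $T[\Phi[j]-1]=T[j-1]\ne\$$. Hence
  $\Phi[j]-1\prec j-1$, and these two suffixes share $\PLCP[j]+1$
  symbols, so $h\ge\PLCP[j]+1$.
\end{proof}

\begin{theorem}\label{thm:plcp}
  For a packed text $T[1..n]$ over an alphabet of size $\sigma\le n$,
  the irreducible values of $\PLCP$ in text order and the bitvector
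  $\SPLCP$ can be computed in $\bigO(n/\log_\sigma n+r\log^4 n)$ time
  and space.
\end{theorem}

\begin{proof}
  Find the heads as in Section~\ref{sec:bwt} and sort them as
  $1=j_1<\dots<j_r=n$. Write $e_t=e(j_t)$ and $e_0=1$; we know that
  $e_r=n$. For $t=1,\dots,r-1$, query $\Phi[j_t]$. By
  Lemma~\ref{lm:plcp}, the suffixes $j_t$ and $\Phi[j_t]$ share at least
  $\max(0,e_{t-1}-j_t)$ symbols. Scanning from there finds $\PLCP[j_t]$
  in $\bigO(\tau+(e_t-e_{t-1})/\tau)$ time. These costs telescope to
  $\bigO(r\tau+n/\tau)$, and the queries take $\bigO(r\log^3 n)$ time.

  With $j_{r+1}=n+1$, Lemma~\ref{lm:plcp} gives $2j+\PLCP[j]=j+e_t$ for
  $j_t\le j<j_{t+1}$. The ones of $\SPLCP$ thus form $r$ known disjoint
  intervals, and we write the bitvector word by word in
  $\bigO(n/\log n+r)$ time.
\end{proof}

\section{Construction of LZ77 Parsing}\label{sec:lz}

The LZ77 parsing splits $T[1..n]$ into $z$ \emph{phrases} from left to
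right. For a phrase starting at $j$, let $\ell$ be the maximum of
$\lcp(p,j)$ over $p\in[1..j-1]$, with $\ell=0$ if $j=1$. If $\ell>0$,
the phrase is $T[j..j+\ell-1]$ and is encoded as $(p,\ell)$ for any $p$
attaining the maximum. Otherwise it is $T[j]$, encoded as $(T[j],0)$.

We will spend two queries per phrase, so we need the bound
$z=\bigO(r\log n)$ of Gagie et al.~\cite{GNP18}. It follows from
Lemma~\ref{lm:contexts} by counting distinct substrings, in the manner
of Raskhodnikova et al.~\cite{RRRS13}.

\begin{lemma}\label{lm:z}
  $z\le 1+3r(1+\log_2 n)$.
\end{lemma}

\begin{proof}
  The last phrase is $\$$. If $T[j..j+m-1]$ is any other phrase, then
  $T[j..j+m]$ has no occurrence starting before $j$ in the padded text,
  by the definition of the parsing and because $T[j]\ne\$$. Suppose that
  $\ell\le m<2\ell$. For each of the first $\ell$ positions $x$ of the
  phrase, the fragment $T[x-\ell..x+2\ell-1]$ contains $T[j..j+m]$, so
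  it too has no earlier occurrence. Thus each such phrase supplies
  $\ell$ leftmost occurrences of strings of length $3\ell$, and
  different phrases supply different ones. By
  Lemma~\ref{lm:contexts}(b), there are at most $3r$ such phrases. It
  remains to sum over the powers of two $\ell\le n$.
\end{proof}

\begin{theorem}\label{thm:lz}
  The LZ77 parsing of a packed text $T[1..n]$ over an alphabet of size
  $\sigma\le n$ can be computed in $\bigO(n/\log_\sigma n+r\log^4 n)$
  time and space.
\end{theorem}

\begin{proof}
  The value $\lcp(p,j)$ cannot increase as $p$ moves away from $j$ in
  $\SA$. For $j>1$, its maximum over $p<j$ is therefore attained at
  $\PSV(j)$ or $\NSV(j)$. To compute the phrase starting at $j$, we
  query these two positions and find the lcp of $j$ with each defined
  one by scanning. Neither lcp exceeds the length $m$ of the phrase, so
  the phrase costs $\bigO(\log^3 n+m/\tau)$ time. The total is
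  $\bigO(z\log^3 n+n/\tau)$, and the claim follows from
  Lemma~\ref{lm:z} and the preprocessing bound of
  Theorem~\ref{thm:queries}.
\end{proof}

\section{Concluding Remarks}

We have treated the main theorem of~\cite{Kempa19}, in which the input
is the packed text. That paper also gives algorithms that start from the
run-length BWT, and a construction of run-length compressed suffix
arrays; we did not address these. Two steps account for our term
$r\log^4 n$: naming the substrings of the distinct windows, and the
$\bigO(z)$ queries for LZ77. It would be interesting to lower the
exponent while keeping the algorithm equally simple.

\end{document}
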